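# A short proof of the GIT criterion for non-hyperelliptic reduction of plane quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwegele, Stern and Wewers proved that a smooth plane quartic with semistable reduction has a GIT-stable plane model if and only if its stable reduction is not hyperelliptic. This model then arises from the stable model by contracting the 1-tails to cusps. We give a short proof of the full theorem, in every residue characteristic, from textbook facts about curves and their models.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $k$ of any characteristic. Let $X\subset\mathbb P^2_K$ be a smooth quartic, that is, a canonically embedded non-hyperelliptic curve of genus 3.

A *model* of $X$ is a flat proper $R$-scheme with generic fibre $X$. A *plane model* is the closure of $X$ in $\mathbb P^2_R$ after a linear change of coordinates over $K$. It is *GIT-stable* if its special fibre is. By Mumford's classification [MFK, Ch. 4, §2], this means that the special fibre is reduced and has only nodes and cusps as singularities. A cusp is a point with completed local ring $k[[t^2,t^3]]$.

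Genus always means arithmetic genus $p_a$. A *1-tail* of a stable curve $C$ is an irreducible component of genus 1 that meets the rest of $C$ in exactly one point. As in [SSW, Definition 1.3], $C$ is *hyperelliptic* if it has an involution $\sigma$ such that

- $C/\sigma$ has genus 0, and
- if $\operatorname{char}k\ne2$, the fixed points of $\sigma$ are isolated.

These are exactly the stable limits of smooth hyperelliptic curves [Ma; S2, Theorem 5.5], but we do not use this.

**Theorem** ([SSW, Theorem 3.1]). *Suppose that $X$ has a stable model $\mathcal X$ over $R$, with special fibre $C$. Then $X$ has a GIT-stable plane model over $R$ if and only if $C$ is not hyperelliptic. In that case this model $\mathcal X_0$ is unique up to isomorphism and is dominated by $\mathcal X$. The morphism $\mathcal X\to\mathcal X_0$ contracts the 1-tails of $C$ to the cusps of the special fibre and is an isomorphism everywhere else.*

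### Previous work

The theorem is due to Schwegele, Stern and Wewers [SSW] and first appeared in Schwegele's thesis [S1]. Earlier work treats potentially good reduction [LLLR], reduction types outside small residue characteristics [BDLL], and the relation between the two moduli spaces in characteristic 0 [HL].

The only proof I know in full generality is that of [S1, SSW]. It twists the dualizing sheaf of $\mathcal X$ along the tails and identifies the limit linear series, which is in general incomplete, using residues on arithmetic surfaces and two reciprocity laws. It then invokes Catanese's base-point-freeness theorem [Ca, Theorem D], together with the structure theory and pinching criterion for hyperelliptic stable curves [S2, 4.3, 4.6, 4.13, 4.14]. The converse uses Liu's stable hull after a field extension, and uniqueness comes from GIT.

### What is new

The proof below uses none of those results. It has four steps.

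1. We contract the tails first, without reference to a linear series. A genus count shows that each tail becomes a cusp. This replaces the twisting and the residue theory.
2. One relation $z^2=\lambda w+\cdots$ in the canonical ring shows that the new special fibre is a plane quartic if $\lambda\neq0$, and a double cover of a conic if $\lambda=0$.
3. We check from the definition that the quartic case is exactly the non-hyperelliptic one. Steps 2 and 3 need no embedding theorem, no list of combinatorial types, and no decomposition along separating pairs of nodes.
4. A self-intersection estimate shows that every GIT-stable plane model is the contraction of step 1. This gives the converse, domination and uniqueness at once, over $K$ itself.

Several ingredients have precedents. Replacing elliptic tails by cusps goes back to Schubert [Sc] and Hassett–Hyeon [HH], and the resulting special fibre is the "pinched curve" of [SSW]. The two shapes of the canonical ring are familiar from genus 3 fibrations [ML]. The base point argument in Lemma 2 is the standard one; compare [Ca, CFHR]. Composing with Frobenius on components fixed by the involution appears in [Ma]. We prove everything we need from these sources.

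## 2. Textbook facts

On curves we use Riemann–Roch, Serre duality, adjunction, and the usual description of the dualizing sheaf. This sheaf is generated by $du/u$ at a node $uv=0$ and by $dt/t^2$ at a cusp. So if $\nu\colon Y'\to Y$ normalizes one node or cusp $s$, then
$$p_a(Y')=p_a(Y)-1,\qquad \mathfrak m_s\omega_Y=\nu_*\omega_{Y'},\qquad \nu^*\omega_Y=\omega_{Y'}(p+p'). \tag{1}$$
Here $p,p'$ are the points above $s$, with $p=p'$ for a cusp.

We use three facts about models. A *$(-n)$-curve* on a regular model is a component of the special fibre that is isomorphic to $\mathbb P^1$ and has self-intersection $-n$.

**(M1)** A model with reduced special fibre is normal. A morphism of normal models has connected fibres and is an isomorphism away from the components it contracts. Any proper subset of the components of the special fibre of a normal model can be contracted, giving a normal model. Every morphism of models that contracts these components factors through this contraction. See [Li, 4.1.18, §8.3.3, 8.3.36] and [BLR, §6.7].

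**(M2)** A normal model has a minimal desingularization, which contracts no $(-1)$-curve. Above a smooth point or a node of the special fibre, it contracts only $(-2)$-curves. See [Li, 8.3.51, 9.3.32, 10.3.25].

**(M3)** There is a unique regular model without $(-1)$-curves. The stable model, when it exists, is obtained from it by contracting all $(-2)$-curves. See [Li, 9.3.21, 10.3.34].

## 3. Contracting the tails

Let $E\subset C$ be a connected subcurve that meets the rest of $C$ in exactly one point. The ample sheaf $\omega_C$ has degree $2p_a(E)-1$ on $E$. Hence
$$p_a(E)\ge1,\quad\text{and if } p_a(E)=1 \text{ then } E \text{ is irreducible, so a 1-tail.} \tag{2}$$
The two sides of a separating node have genera adding up to 3, so one of them is a 1-tail. Distinct 1-tails are disjoint, since otherwise their union would be all of $C$ and would have genus 2.

Let $E_1,\dots,E_r$ be the 1-tails, where $r\geq0$. Let $D$ be the union of the other components, and put $p_i=E_i\cap D$. Then $D$ is connected and has no separating node. Let
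$$c\colon\mathcal X\to\mathcal Y$$
be the contraction of the $E_i$ given by (M1), and let $Y$ be the special fibre of $\mathcal Y$.

**Lemma 1.** *The curve $Y$ is reduced. The map $D\to Y$ is bijective and is an isomorphism away from the $p_i$. Each $c(p_i)$ is a cusp, with local ring $k+\mathfrak m_{D,p_i}^2$. Moreover, $Y$ has no separating node and $\omega_Y$ is ample.*

*Proof.* Contract the tails one at a time. Before a given step, the special fibre is a reduced curve $D'\cup E_i$, where $D'$ has genus 2 and meets $E_i$ in the node $p_i$.

The new special fibre $Y'$ has genus 3 by flatness. It is generically reduced, and it has no embedded points because the model is normal. So it is reduced. By (M1), the finite map $D'\to Y'$ is bijective and is an isomorphism away from $p_i$. Therefore the subalgebra
$$\mathcal O_{Y',p_i}\subset\mathcal O_{D',p_i}$$
has codimension $p_a(Y')-p_a(D')=1$. It contains no uniformizer, since otherwise it would be the whole ring by Nakayama's lemma. So it equals $k+\mathfrak m_{D',p_i}^2$, the local ring of a cusp.

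The curve $Y$ has no separating node because $D$ has none. By (1), the pullback of $\omega_Y$ to $D$ is $\omega_D(2\sum p_i)=(\omega_C|_D)(\sum p_i)$, which is ample. ∎

## 4. The canonical ring of $Y$

**Lemma 2.** *Either $\omega_Y$ is very ample, or there is a finite flat morphism $\varphi\colon Y\to Z$ of degree 2 onto a reduced plane conic.*

*Proof.* Write $\omega=\omega_Y$, so $h^0(\omega)=3$.

*The sheaf $\omega$ has no base point.* If $s\in Y$ is singular, normalizing $s$ gives a connected curve of genus 2. Thus $h^0(\mathfrak m_s\omega)=2$ by (1), and $s$ is not a base point.

If a smooth point $s$ were a base point, Riemann–Roch would give a function with a simple pole at $s$ and regular elsewhere. It would map the component $\Gamma$ through $s$ isomorphically to $\mathbb P^1$, so $\Gamma\ne Y$. It would also be constant on each connected component of the rest of $Y$. Such a connected component would then meet $\Gamma$ in a single point, which would be a separating node. This contradicts Lemma 1.

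*A basis of the canonical ring.* Choose $x,y\in H^0(\omega)$ without common zeros. Since $\omega$ is ample, $g=(x:y)\colon Y\to\mathbb P^1$ is finite. The sheaf $g_*\mathcal O_Y$ is torsion-free, hence a direct sum of line bundles. So
$$A=\bigoplus_{n\in\mathbb Z}H^0(Y,\omega^n)$$
is a graded free $k[x,y]$-module. We have $A_n=0$ for $n<0$, and $\dim A_n=4n-2$ for $n\ge2$ by Riemann–Roch. The Hilbert series of $A/(x,y)A$ is therefore
$$(1-t)^2(1+3t+6t^2+10t^3+14t^4+\cdots)=1+t+t^2+t^3.$$

Choose $z\in A_1$ and $w\in A_2$ outside $(x,y)A$. We claim that $zw\notin(x,y)A$. The Koszul sequences
$$0\to\omega^{n-2}\to\omega^{n-1}\oplus\omega^{n-1}\xrightarrow{(x,y)}\omega^n\to0$$
give an $A$-linear connecting map $\partial\colon A\to\bigoplus_n H^1(\omega^{n-2})$ with kernel $(x,y)A$. The class $\partial w\in H^1(\mathcal O_Y)$ is nonzero and is killed by $x$ and $y$. By Serre duality it is not killed by all of $H^0(\omega)=\langle x,y,z\rangle$. Hence $\partial(zw)=z\,\partial w\ne0$, as claimed.

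It follows that $1,z,w,zw$ is a basis of $A$ over $k[x,y]$.

*The dichotomy.* Write
$$z^2=\lambda w+az+b,\qquad \lambda\in k,\quad a\in k[x,y]_1,\quad b\in k[x,y]_2.$$
If $\lambda\ne0$, then $A$ is generated by $x,y,z$, so $\omega$ is very ample.

If $\lambda=0$, then $B=k[x,y]\oplus k[x,y]z$ is a subring of $A$. It is the coordinate ring of the conic $Z\colon z^2=az+b$, and it is reduced because $A$ is. Since $A$ is free over $B$ with basis $1,w$, the map $Y=\operatorname{Proj}A\to Z$ is finite and flat of degree 2. ∎

## 5. Hyperellipticity

**Lemma 3.** *The curve $C$ is hyperelliptic if and only if $\omega_Y$ is not very ample.*

*Proof.* **Suppose that $C$ is hyperelliptic.** Let $q\colon C\to T=C/\sigma$ be the quotient map, so $H^1(\mathcal O_T)=0$. If $\sigma$ moved a tail to another, necessarily disjoint, tail, then $q$ would embed it in $T$. This is impossible, because every subcurve of $T$ has $H^1(\mathcal O)=0$. So $\sigma$ preserves $D$ and fixes each $p_i$.

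Take a general point $p$ on a component $\Gamma$ of $D$. Either $\sigma p\neq p$, or $\sigma$ is the identity on $\Gamma$. In both cases $q$ is étale at $p$. Riemann–Roch on $T$ gives a function with a simple pole at $q(p)$ and regular elsewhere. Let $f$ be its pullback to $D$. It is $\sigma$-invariant, and it is constant on every component other than $\Gamma$ and $\sigma\Gamma$.

- Suppose $\sigma p\ne p$. At each $p_i$, either $f$ is locally constant or $\sigma$ acts nontrivially on $\mathcal O_{D,p_i}$. A nontrivial $k$-automorphism of this ring fixes no uniformizer, so in both cases $f\in k+\mathfrak m_{D,p_i}^2$. By Lemma 1, $f$ descends to $Y$.
- Suppose $\sigma$ is the identity on $\Gamma$. Then $\operatorname{char}k=2$, so $f^2\in k+\mathfrak m_{D,p_i}^2$ for all $i$. Thus $f^2$ descends to $Y$.

In either case $h^0(\mathcal O_Y(p+\sigma p))\ge2$. By Riemann–Roch, $h^0(\omega_Y(-p-\sigma p))\ge2$. So the length 2 subscheme $p+\sigma p$ imposes at most one condition on $H^0(\omega_Y)$, and $\omega_Y$ is not very ample.

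**Suppose that $\omega_Y$ is not very ample.** Take $\varphi\colon Y\to Z$ as in Lemma 2. Like any flat double cover, it has the conjugation $u\mapsto\operatorname{Tr}(u)-u$. Where a fibre has two points, $\varphi$ is étale and the conjugation exchanges them. Since $Z$ has no cusps, each cusp of $Y$ is alone in its fibre. So the conjugation lifts to $D$ and fixes each $p_i$.

Each $(E_i,p_i)$ is a smooth or nodal Weierstrass cubic with origin $p_i$. In every characteristic, its involution $[-1]$ is nontrivial and has quotient $\mathbb P^1$. Glue these involutions to the conjugation on $D$ to obtain an involution $\sigma$ of $C$.

Take invariants in $\mathcal O_{C,p_i}=\mathcal O_{D,p_i}\times_k\mathcal O_{E_i,p_i}$. This shows that $C/\sigma$ is $D/\sigma$ with $r$ copies of $\mathbb P^1$ attached, each at one node. Hence $p_a(C/\sigma)=p_a(D/\sigma)$. There are two cases.

- Suppose $\varphi$ is étale over a dense open subset of $Z$. Then $\sigma$ has finitely many fixed points, and $D/\sigma\to Z$ is finite and birational. Since $D/\sigma$ is connected and reduced, $0\le p_a(D/\sigma)\le p_a(Z)=0$.
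- Suppose it is not. Then $Z$ is smooth. Indeed, if $Z$ were a pair of lines, their preimages would meet in at least two points, because $Y$ is connected and has no separating node. Then $\varphi$ would be étale over the node of $Z$, hence over a dense open set. So $Z\cong\mathbb P^1$. As $Y$ is reduced, $\operatorname{char}k=2$ and $\varphi$ is purely inseparable. The normalization of $D$ is then $\mathbb P^1$, mapping to $Z$ by Frobenius. This map is injective, so $D$ has no nodes. Thus $D/\sigma=D\cong\mathbb P^1$.

In both cases $C$ is hyperelliptic. ∎

## 6. Plane models

**Lemma 4.** *Every GIT-stable plane model $\mathcal P$ of $X$ is isomorphic to $\mathcal Y$ as a model.*

*Proof.* Let $P$ be the special fibre of $\mathcal P$. It is reduced, so $\mathcal P$ is normal. Its components can meet only at nodes, so Bézout's theorem gives:
$$\text{a component of degree } d<4 \text{ meets the rest of } P \text{ in } d(4-d)\ge3 \text{ points.} \tag{3}$$

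*The stable model dominates $\mathcal P$.* Let $\rho\colon\mathcal W\to\mathcal P$ be the minimal desingularization, with special fibre $W$. Let $\Gamma$ be a component of $P$ whose strict transform $\tilde\Gamma$ is isomorphic to $\mathbb P^1$. Then $\Gamma$ contains at least three singular points of $P$. If $\Gamma\neq P$, this follows from (3). If $\Gamma=P$, it follows from (1), since $P$ is then a rational curve of arithmetic genus 3.

Above each of these points, $\tilde\Gamma$ meets another component of $W$. This is clear if the fibre of $\rho$ is a curve. Otherwise $\rho$ is an isomorphism there, so $W$ is reduced and singular at a point where $\tilde\Gamma$ is smooth. Since $\tilde\Gamma$ has multiplicity 1 in $W$,
$$-\tilde\Gamma^2=\tilde\Gamma\cdot(W-\tilde\Gamma)\ge3.$$
So $\rho$ contracts every $(-1)$-curve and every $(-2)$-curve of $\mathcal W$. By (M2), there are therefore no $(-1)$-curves. By (M3), contracting the $(-2)$-curves gives $\mathcal X$. Hence $\rho$ factors through a morphism $\psi\colon\mathcal X\to\mathcal P$. By (M2) again, $\psi$ is an isomorphism except above the cusps of $P$.

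*The morphism $\psi$ contracts exactly the 1-tails.* Let $F_1,\dots,F_m$ be the reduced fibres of $\psi$ over the cusps. They are connected, and they are curves because $C$ has no cusps. Let $D'$ be the union of the remaining components of $C$.

A cusp has one branch and $D'$ is nodal, so $D'$ is the normalization of $P$ at its cusps. Thus $p_a(D')=3-m$, and each $F_j$ meets the rest of $C$ in exactly one point. Consequently
$$3=p_a(C)=(3-m)+\sum_{j=1}^m p_a(F_j).$$
By (2), every $F_j$ has genus 1 and is a 1-tail.

Any further 1-tail would be disjoint from the $F_j$, so $\psi$ would be an isomorphism near it. Its image would be a component of $P$ meeting the rest in one point, contrary to (3). So $\psi$ and $c$ contract the same components, and $\mathcal P\cong\mathcal Y$ by (M1). ∎

**Proof of the Theorem.** Suppose that a GIT-stable plane model exists. By Lemma 4 it is $\mathcal Y$. It is therefore unique and dominated by $\mathcal X$, and by Lemma 1 and (M1) the morphism $c$ has the stated properties. Since $Y$ is a plane quartic, $\omega_Y=\mathcal O_Y(1)$ is very ample. By Lemma 3, $C$ is not hyperelliptic.

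Conversely, suppose that $C$ is not hyperelliptic. By Lemma 3, $\omega_Y$ is very ample. The fibres of $\mathcal Y$ are Gorenstein by Lemma 1, so $\omega_{\mathcal Y/R}$ is invertible and restricts to $\omega_X$ and $\omega_Y$. The $R$-module $M=H^0(\mathcal Y,\omega_{\mathcal Y/R})$ is free of rank $h^0(\omega_X)=3$. The injection $M/\pi M\to H^0(\omega_Y)$ is thus bijective.

A basis of $M$ therefore defines a morphism $\mathcal Y\to\mathbb P^2_R$ that is the canonical embedding on both fibres. It is proper and quasi-finite, hence finite, and it is a closed immersion by Nakayama's lemma. As $\mathcal Y$ is flat, it is the closure of its generic fibre, so it is a plane model. Its special fibre is reduced with only nodes and cusps by Lemma 1, so it is GIT-stable. ∎
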